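\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ga}{\gamma}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Graphs of loops and symplectic 4-manifolds]
{On graphs of loops and fundamental groups of symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Baldridge and Kirk: a
group with $g$ generators and $r$ relations is the fundamental group of a closed
symplectic 4-manifold with Euler characteristic $12(g+r+1)$ and signature
$-8(g+r+1)$. The proof takes place in the product of a genus $g$ surface and a
torus, with its product symplectic form. A variation lowers $g+r+1$ to $r+1$.
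\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely presented group $G$. Gompf \cite{Gompf} proved that $G$ is the
fundamental group of some closed symplectic 4-manifold, and one may ask how small
a member of the class $\M(G)$ of such manifolds can be. Baldridge and Kirk
\cite[Theorem 6]{BK} found a bound that depends only on the numbers of generators
and relations of $G$. Our purpose is to give a simpler proof of their result,
which reads:

\medskip

\noindent{\bf Theorem \ref{main}.} {\em If
$G=\langle x_1,\dots,x_g\mid w_1,\dots,w_r\rangle$, then some closed symplectic
4-manifold $M$ has $\pi_1M\cong G$, $\chi(M)=12(g+r+1)$, and
$\sigma(M)=-8(g+r+1)$.}

\medskip

Here $\chi$ is the Euler characteristic and $\sigma$ is the signature. The idea
is to replace each relation by its graph. For any loop $\ga$ in a surface $F$,
however often it crosses itself, the points $(\ga(t),t,s)$ form an embedded
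symplectic torus in $F\times T^2$. Once $\pi_1T^2$ has been killed, killing the
fundamental group of this torus imposes exactly the relation $\ga=1$.

The same tori also give a stronger bound, in which generators cost nothing.

\medskip

\noindent{\bf Theorem \ref{relonly}.} {\em If $G$ has a finite presentation with
$r$ relations, then some closed symplectic 4-manifold $M$ has $\pi_1M\cong G$,
$\chi(M)=12(r+1)$, and $\sigma(M)=-8(r+1)$.}

\medskip

The method of imposing relations by summing with the elliptic surface $E(1)$
along tori in $F\times T^2$ is Gompf's. His tori come from curves lying in a
single copy of $F$, so they start out Lagrangian and only immersed. To make them
symplectic he enlarges $F$, constructs a closed 1-form that is positive along all
the curves, and uses it to perturb the symplectic form. Baldridge and Kirk keep
this scheme but control the number of sums. They rewrite the relations as positive
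words, spread these over a surface whose genus grows with the lengths of the
words, and identify the duplicated generators by means of a periodic monodromy.
They then construct the 1-form, perturb the symplectic form, and remove the double
points of the tori. Our proof of Theorem \ref{main} needs none of these steps. It
uses only the symplectic sum with $E(1)$, with which both earlier proofs end.

Later work has concentrated on replacing $E(1)$ by smaller manifolds obtained
from Luttinger surgery. Baldridge and Kirk reached
$(\chi,\sigma)=(12+8(g+r),-8-4(g+r))$ in \cite{BK2} and $(10+6(g+r),-2-2(g+r))$
in \cite{BK3}, in both cases starting from the tori constructed in \cite{BK}.
Yazinski \cite{Y} reached $(10+4(g+r),-2)$.

Symplectic tori of the kind we use are well known. A closed curve transverse to
the fibers of a fibered 3-manifold $Y$ gives a torus in $Y\times S^1$ that is
symplectic for a form of Thurston's type \cite{T}. McMullen and Taubes \cite{MT}
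sum copies of $E(1)$ along such tori in $T^3\times S^1$, and tori built from
braids appear in the work of Fintushel and Stern \cite{FS}, Smith \cite{Smith},
and Seidel \cite{Seidel}. What is new here, to our knowledge, is the use of one
such torus for each word of an arbitrary presentation. Theorem \ref{relonly}
combines this with the monodromy that Baldridge and Kirk used for free groups
\cite[Theorem 11]{BK}.

\medskip

Section \ref{sums} recalls the symplectic sum and its effect on the fundamental
group. Section \ref{bounds} contains the proofs of both theorems, and Section
\ref{remarks} compares the resulting bounds with earlier ones.

\section{Some symplectic sums}\label{sums}

The one result we quote from symplectic topology is the following case of the
symplectic sum theorem \cite[Theorem 1.4]{Gompf}. {\em Suppose that each of two
closed symplectic 4-manifolds contains an embedded symplectic torus with trivial
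normal bundle, and that the two tori have equal area. Then one can remove
arbitrarily small tubular neighborhoods of the tori and glue the complements along
their boundaries, so that the two symplectic forms fit together to give a
symplectic form on the resulting closed manifold.}

Let $E(1)=\CP^2\#9\overline{\CP}^2$ be the blowup of $\CP^2$ at the base points of
a generic pencil of cubics. It is a simply connected K\"ahler surface with
$\chi=12$ and $\sigma=-8$. A smooth fiber $C$ of the map $E(1)\to\CP^1$ is a
symplectic torus with trivial normal bundle, and scaling the form gives it any
desired area. The group $\pi_1(E(1)-C)$ is normally generated by a meridian of
$C$. An exceptional sphere meets $C$ transversely in one point, so the meridian
bounds a disc in $E(1)-C$. Hence $E(1)-C$ is simply connected.

The next lemma is the standard consequence of these facts.

\begin{lem}[Gompf]\label{kill}
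Let $T_0,\dots,T_n$ be disjoint embedded symplectic tori with trivial normal
bundles in a closed connected symplectic 4-manifold $N$. Then there is a closed
symplectic 4-manifold $M$ with
$$\chi(M)=\chi(N)+12(n+1),\qquad \sigma(M)=\sigma(N)-8(n+1),$$
whose fundamental group is the quotient of $\pi_1N$ by the normal closure of the
images of the groups $\pi_1T_i$.
\end{lem}

\begin{proof}
Form $M$ by summing with a copy of $(E(1),C)$ along each $T_i$. Since $T^3$ and
$T^2\times D^2$ have Euler characteristic zero and $\sigma(T^2\times D^2)=0$, the
two formulas follow from the additivity of $\chi$ and Novikov additivity.

Let $W\subset N$ be the complement of the interiors of the tubular neighborhoods
$T_i\times D^2$. The pieces glued to $W$ are simply connected, so by Van Kampen's
theorem $\pi_1M$ is obtained from $\pi_1W$ by killing all loops in the boundary
components $T_i\times\partial D^2$. Killing the meridians $\{p\}\times\partial D^2$
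gives $\pi_1N$, again by Van Kampen's theorem, and it then remains to kill the
loops in the $T_i$.
\end{proof}

\section{Upper bounds from a presentation}\label{bounds}

We state the two theorems and then prove them in turn.

\begin{thm}[Baldridge--Kirk]\label{main}
If $G=\langle x_1,\dots,x_g\mid w_1,\dots,w_r\rangle$, then some closed symplectic
4-manifold $M$ has $\pi_1M\cong G$, $\chi(M)=12(g+r+1)$, and
$\sigma(M)=-8(g+r+1)$.
\end{thm}

\begin{thm}\label{relonly}
If $G$ has a finite presentation with $r$ relations, then some closed symplectic
4-manifold $M$ has $\pi_1M\cong G$, $\chi(M)=12(r+1)$, and $\sigma(M)=-8(r+1)$.
\end{thm}

Throughout, $S^1=\RR/\ZZ$, and $\ncl{\ }$ denotes normal closure. Let $F$ be the
closed oriented surface of genus $g$. We use a small disc $D\subset F$ as base
point, so that a loop based anywhere in $D$ determines an element of
$$\pi_1F=\langle x_1,y_1,\dots,x_g,y_g\mid [x_1,y_1]\cdots[x_g,y_g]\rangle .$$

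\begin{proof}[Proof of Theorem \ref{main}]
Put $n=g+r$ and
$$(u_0,u_1,\dots,u_n)=(1,\,y_1,\dots,y_g,\,w_1,\dots,w_r).$$
Killing the $y_k$ turns $\pi_1F$ into the free group on the $x_k$, so
$\pi_1F/\ncl{u_1,\dots,u_n}\cong G$.

Choose distinct points $z_0,\dots,z_n\in D$ and disjoint closed intervals
$I_0,\dots,I_n\subset(0,1)$ of positive length. Represent $u_i$ by a smooth loop
$\ga_i:[0,1]\to F$ that is based at $z_i$, misses the other points $z_j$, and is
parametrized so as to stay at $z_i$ outside $I_i$. We do not require $\ga_i$ to be
an immersion. Of any two of these loops, at any time $t$, one is at its base point,
which the other never visits. Thus
\begin{equation}\label{disjoint}
\ga_i(t)\ne\ga_j(t)\qquad\text{for all $t$ and all $i\ne j$.}
\end{equation}

Let $Y=F\times S^1$ and $N=Y\times S^1$, and let $t$ and $s$ be the two circle
coordinates. Give $N$ the symplectic form $\omega=\alpha+dt\wedge ds$, where
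$\alpha$ is an area form on $F$. We have $\chi(N)=0$, and $\sigma(N)=0$ because
$s\mapsto -s$ reverses orientation. By \eqref{disjoint}, the graphs
$$K_i=\{(\ga_i(t),t)\mid 0\le t\le1\}$$
are disjoint embedded circles in $Y$. They have trivial normal bundles since $Y$ is
orientable. So the $T_i=K_i\times S^1$ are disjoint embedded tori in $N$ with
trivial normal bundles. The projection of $T_i$ to $F$ factors through a circle, so
$\alpha$ restricts to zero on $T_i$. Hence $\omega|_{T_i}=dt\wedge ds$, and as
$(t,s)$ are coordinates on $T_i$, this torus is symplectic.

Write $\pi_1N=\pi_1F\times\langle a\rangle\times\langle b\rangle$, where $a$ and
$b$ are the classes of the $t$ and $s$ circles. The image of $\pi_1T_i$ is
generated by $u_ia$ and $b$. Since $u_0=1$, Lemma \ref{kill} gives a closed
symplectic manifold $M$ with $\chi(M)=12(n+1)$, $\sigma(M)=-8(n+1)$, and
\[
\pi_1M\cong\pi_1N/\ncl{a,\,b,\,u_1a,\dots,u_na}
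\cong\pi_1F/\ncl{u_1,\dots,u_n}\cong G.\qedhere
\]
\end{proof}

In this proof $g$ of the tori serve only to kill the $y_k$. To obtain the second
theorem we let a monodromy do that instead.

\begin{proof}[Proof of Theorem \ref{relonly}]
Let $G=\langle x_1,\dots,x_g\mid w_1,\dots,w_r\rangle$. Choose disjoint annuli
$A_1,\dots,A_g\subset F-D$, with the core of $A_k$ parallel to $y_k$. Give each one
oriented coordinates $(\rho,\theta)\in[0,1]\times S^1$, and choose the area form
$\alpha$ to equal $d\rho\wedge d\theta$ on each. Let $H:F\to F$ be the identity
outside the annuli and the Dehn twist
$(\rho,\theta)\mapsto(\rho,\theta\pm f(\rho))$ on them, where $f$ is smooth, equal
to $0$ near $0$, and equal to $1$ near $1$. Then $H^*\alpha=\alpha$, and with the
usual placement of the annuli and choice of signs,
\begin{equation}\label{twist}
H_*(x_k)=x_ky_k,\qquad H_*(y_k)=y_k .
\end{equation}
This time take
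$$Y=(F\times\RR)/\big((p,t+1)\sim(H(p),t)\big),\qquad N=Y\times S^1.$$
The form $\alpha+dt\wedge ds$ descends to a symplectic form on $N$, and
$\chi(N)=\sigma(N)=0$ as before. The group $\pi_1N$ is obtained from $\pi_1F$ by
adjoining the class $a$ of $\{z\}\times[0,1]$, for $z\in D$, with relations
$a^{-1}ua=H_*(u)$ for $u\in\pi_1F$, and a central generator $b$.

Construct loops $\ga_0,\dots,\ga_r$ as in the previous proof for the shorter list
$$(u_0,u_1,\dots,u_r)=(1,w_1,\dots,w_r).$$
Near $t=0$ and $t=1$ the loop $\ga_i$ stays at $z_i$, which $H$ fixes, so its graph
closes up to a smooth circle $K_i\subset Y$. Exactly as before, the
$T_i=K_i\times S^1$ are disjoint symplectic tori with trivial normal bundles. In
$F\times[0,1]$ the graph of $\ga_i$ is homotopic, relative to its endpoints, to
$\ga_i\times\{0\}$ followed by $\{z_i\}\times[0,1]$. Hence the image of $\pi_1T_i$
is again generated by $u_ia$ and $b$.

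Lemma \ref{kill} now gives $M$ with $\chi(M)=12(r+1)$, $\sigma(M)=-8(r+1)$, and
$$\pi_1M\cong\pi_1N/\ncl{a,\,b,\,w_1,\dots,w_r}.$$
Setting $a=1$ turns the relations $a^{-1}ua=H_*(u)$ into $u=H_*(u)$, and by
\eqref{twist} these are equivalent to $y_1=\dots=y_g=1$. Therefore
\[
\pi_1M\cong\pi_1F/\ncl{y_1,\dots,y_g,w_1,\dots,w_r}\cong G.\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} applies to any elements $u_1,\dots,u_n$ of
$\pi_1F$. It therefore gives the following statement, which is proved in
\cite[Corollary 9]{BK} for words with only positive exponents.

\begin{cor}
Let $G$ be the quotient of the fundamental group of a closed oriented surface by
the normal closure of $n$ elements. Then some $M\in\M(G)$ has $\chi(M)=12(n+1)$ and
$\sigma(M)=-8(n+1)$.\qed
\end{cor}

\section{Some closing remarks}\label{remarks}

For a group with $r$ relations, Theorem \ref{relonly} gives
$$\min_{M\in\M(G)}\chi(M)\le 12(r+1),\qquad
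\min_{M\in\M(G)}\big(\chi(M)+\sigma(M)\big)\le 4(r+1).$$
For example, every finitely generated one-relator group is realized with $\chi=24$.
For a given presentation the first bound is smaller than Yazinski's exactly when
$g>2r$. The second is smaller than those of \cite{BK,BK2,BK3,Y} quoted in the
introduction whenever $g>0$, since each of those is at least $4(g+r+1)$.

A general bound for $\chi$ in terms of $r$ must grow at least linearly. Indeed,
$\ZZ^m$ has a presentation with $r=\binom m2$ relations, and the inequality
$\chi(M)\ge 2-2b_1(G)+b_2(G)$ of Hausmann and Weinberger \cite{HW} shows that
$\chi(M)\ge r-2m+2$ for all $M\in\M(\ZZ^m)$.

This argument does not apply to $\chi+\sigma=2-2b_1+2b^+$. Akhmedov and Zhang
\cite{AZ} ask whether $\M(G)$ always contains a manifold with $b^+\le b_1(G)+1$.
The manifolds of Theorem \ref{main} have $b^+=b_1(G)+1+2(g+r)$, and those of
Theorem \ref{relonly} have $b^+=b_1(G)+1+2r$. We do not know whether the remaining
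term $2r$ can be removed.

\begin{thebibliography}{99}

\bibitem{AZ} A. Akhmedov and W. Zhang, \emph{The fundamental group of symplectic
4-manifolds with $b^+=1$}, arXiv:1506.08367.

\bibitem{BK} S. Baldridge and P. Kirk, \emph{On symplectic 4-manifolds with
prescribed fundamental group}, Comment. Math. Helv. \textbf{82} (2007), 845--875.
Statement numbers refer to arXiv:math/0504345.

\bibitem{BK2} S. Baldridge and P. Kirk, \emph{Luttinger surgery and interesting
symplectic 4-manifolds with small Euler characteristic}, arXiv:math/0701400.

\bibitem{BK3} S. Baldridge and P. Kirk, \emph{Constructions of small symplectic
4-manifolds using Luttinger surgery}, J. Differential Geom. \textbf{82} (2009),
317--361.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Symplectic surfaces in a fixed
homology class}, J. Differential Geom. \textbf{52} (1999), 203--222.

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann.
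of Math. (2) \textbf{142} (1995), 527--595.

\bibitem{HW} J.-C. Hausmann and S. Weinberger, \emph{Caract\'eristiques d'Euler et
groupes fondamentaux des vari\'et\'es de dimension 4}, Comment. Math. Helv.
\textbf{60} (1985), 139--144.

\bibitem{MT} C. McMullen and C. Taubes, \emph{4-manifolds with inequivalent
symplectic forms and 3-manifolds with inequivalent fibrations}, Math. Res. Lett.
\textbf{6} (1999), 681--696.

\bibitem{Seidel} P. Seidel, \emph{Braids and symplectic four-manifolds with abelian
fundamental group}, Turkish J. Math. \textbf{26} (2002), 93--100.

\bibitem{Smith} I. Smith, \emph{Symplectic submanifolds from surface fibrations},
Pacific J. Math. \textbf{198} (2001), 197--205.

\bibitem{T} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc.
Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Y} J. Yazinski, \emph{A new bound on the size of symplectic 4-manifolds
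with prescribed fundamental group}, J. Symplectic Geom. \textbf{11} (2013), 25--36.

\end{thebibliography}

\end{document}
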